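# Convexity of universal covers and pullbacks of vector bundles: short proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\rho:\tilde X\to X$ be the universal covering of a projective manifold. Bogomolov and De Oliveira proved that $\tilde X$ is holomorphically convex modulo the pre-image of a proper subvariety if $\rho^*$ kills a nonzero first cohomology class of a negative vector bundle. We derive this from Serre vanishing, one solution of the $\bar\partial$-equation and the uniform boundedness principle. We also give a short proof of their second theorem, which describes pullbacks of absolutely stable bundles when $\mathcal O(\tilde X)=\mathbb C$. One degree bound in that theorem is false as printed, and we correct it.

## 1. Introduction

This paper concerns two theorems of Bogomolov and De Oliveira [BO04] that relate vector bundles on a connected projective manifold $X$ to holomorphic functions on its universal cover $\rho:\tilde X\to X$. The first, treated in section 2, produces many functions. The second, treated in section 3, describes what happens when all functions are constant. The two parts of [BO04] were later published separately as [BO06] and [BO05]. Our comparisons and statement numbers refer to [BO04].

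Shafarevich asked whether $\tilde X$ is always holomorphically convex. This is true for linear fundamental groups [EKPR12], while counterexamples to the general statement have recently been announced [OA26a], [OA26b]. Under the hypothesis below, Bogomolov [Bo98] studied separation of points by holomorphic functions, and [BO04] obtained the following convexity theorem.

**Theorem A.** *Suppose that $V$ is a negative vector bundle on a projective manifold $X$, and that $\rho^*s=0$ for some nonzero $s\in H^1(X,V)$. Then there is a proper subvariety $Z\subset X$ such that $\tilde X$ is holomorphically convex modulo $\rho^{-1}(Z)$.*

The original proof maps $\tilde X$ to the affine bundle defined by $s$. It uses the holomorphic convexity of strongly pseudoconvex manifolds, the Remmert reduction and the maximal compact analytic subset. It then separates two kinds of sequences. The harder kind needs Napier's convexity theorem [Na90], together with interpolation on a Stein space to remove poles.

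We keep the extension defined by $s$, but use none of these results and make no case distinction. The splitting on $\tilde X$ gives finitely many sections of a line bundle $\rho^*L^{-1}$ that are jointly bounded below away from $\rho^{-1}(Z)$. We multiply them by the translates of a single section of $\rho^*L$ that vanishes at infinity. Uniform boundedness then finishes the proof.

In section 3 we prove the second theorem. Absolute stability is recalled in 3.1. Let $J(k)$ be Jordan's constant: every finite subgroup of $GL_k(\mathbb C)$ has an abelian subgroup of index at most $J(k)$. We write $\mathcal O(\tau)$ for the flat bundle of a representation $\tau$.

**Theorem B.** *Suppose that $\mathcal O(\tilde X)=\mathbb C$, and let $E$ be an absolutely stable bundle of rank $r$ on $X$.*

*a) Pullback is a local embedding at $E$ in the sense of [BO04]: the tangent map $H^1(X,\operatorname{End}E)\to H^1(\tilde X,\operatorname{End}\rho^*E)$ is injective.*

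*b) Up to isomorphism, only finitely many bundles $F$ on $X$ satisfy $\rho^*F\simeq\rho^*E$.*

*c) There are positive integers $k,m$ with $k\mid r$ and $mk\le r$, an unramified covering $p:X'\to X$ of degree at most $m!\,J(k)^m$, and bundles $E'_1,\dots,E'_m$ on $X'$ whose pullbacks to $\tilde X$ have only scalar endomorphisms, with the following property. A bundle $F$ satisfies $\rho^*F\simeq\rho^*E$ if and only if*
$$p^*F\simeq\bigoplus_{i=1}^m E'_i\otimes\mathcal O(\tau_i)$$
*for some representations $\tau_i:\pi_1(X')\to GL_k(\mathbb C)$ with finite image.*

The degree bound printed in [BO04] is $r!$. Ours implies it when $k=1$, and the example in 3.3 shows that it fails in general. Like the original proof, ours uses invariant theory and the linear Shafarevich theorem. The simplification is that all the relevant homomorphisms descend to one finite cover. This replaces the restriction to curves, the decomposition of $\operatorname{End}E$ and the analysis of nilpotent and invariant ideals in [BO04].

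Throughout, $\Gamma=\pi_1(X)$ and $n=\dim X\geq 1$. Sections 2 and 3 are independent.

## 2. Convexity of universal covers

### 2.1 Sections vanishing at infinity

**Definition 2.1** ([BO04]). The cover $\tilde X$ is *holomorphically convex modulo* $\rho^{-1}(Z)$ if the following holds. Whenever $\{x_i\}$ is an infinite discrete sequence in $\tilde X$ and the sequence $\{\rho(x_i)\}$ has no accumulation point in $Z$, some holomorphic function on $\tilde X$ is unbounded on $\{x_i\}$.

All metrics on $\tilde X$ and on pulled-back bundles are pulled back from $X$, so they are $\Gamma$-invariant. We use the standard $L^2$ existence theorem [De82, Théorème 5.1]:

> Let $(Y,\omega)$ be a complete Kähler manifold of dimension $n$ and $F$ a Hermitian line bundle. Let $\psi$ be locally the sum of a smooth and a plurisubharmonic function, with $i\Theta_F+i\partial\bar\partial\psi\ge\omega$. If $\beta$ is a $\bar\partial$-closed $F$-valued $(n,1)$-form with $\int|\beta|^2e^{-\psi}<\infty$, then $\beta=\bar\partial u$ for some $u$ with $\int|u|^2e^{-\psi}<\infty$.

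Fix an embedding $X\subset\mathbb P^N$ and put $L=K_X\otimes\mathcal O(n+1)$. The next lemma is the usual Hörmander–Bombieri construction. The same $L^2$ method underlies [Na90].

**Lemma 2.2.** *For each $y\in\tilde X$ there is $\sigma\in H^0(\tilde X,\rho^*L)$ such that $\sigma(y)\ne0$ and $|\sigma|$ tends to zero at infinity.*

*Proof.* Choose coordinates with $\rho(y)=[1:0:\dots:0]$, and pull back to $\tilde X$
$$\omega=i\partial\bar\partial\log|z|^2,\qquad \psi=n\log\frac{|z_1|^2+\dots+|z_N|^2}{|z|^2}\le0 .$$
The metric $\omega$ is complete and $i\partial\bar\partial\psi\ge-n\omega$. Hence the existence theorem applies to $F=\rho^*\mathcal O(n+1)$.

Let $\sigma_0$ be a smooth section of $\rho^*L$ that is holomorphic and nonzero near $y$, with compact support meeting the fiber of $\rho$ through $y$ only at $y$. Then $\bar\partial\sigma_0$ has compact support disjoint from the poles of $\psi$. Solve $\bar\partial u=\bar\partial\sigma_0$ with $\int|u|^2e^{-\psi}<\infty$. Near $y$, the section $u$ is holomorphic and $e^{-\psi}$ is not integrable, so $u(y)=0$. Thus $\sigma=\sigma_0-u$ is holomorphic, square integrable and nonzero at $y$.

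By the mean value inequality and the compactness of $X$, we have $|\sigma(x)|^2\le C\int_{B(x,1)}|\sigma|^2$ with $C$ independent of $x$. The right side tends to zero at infinity. ∎

### 2.2 Extensions by negative bundles

A class $s\in H^1(X,V)$ defines an extension
$$0\to V\to V_s\xrightarrow{\ \pi\ }\mathcal O\to0. \tag{2.1}$$
Let $p:P\to X$ be the bundle of lines in $V_s$, and $H\subset P$ the bundle of lines in $V$. The form $\pi$ is a section of $\mathcal O_P(1)$ with divisor $H$, and $P\setminus H$ is the affine bundle $\pi^{-1}(1)\subset V_s$. By definition, $V$ is *negative* if $\mathcal O_P(1)|_H$ is ample.

The following proof begins with the classical argument for divisors with ample normal bundle [Ha70, Chapter III]. Its averaging step is a direct form of [Bo98, Lemma 1] and [BO04, Proposition 2.5]. For curves, compare Gieseker's theorem on nonsplit extensions [Gi71].

**Proposition 2.3.** *Under the hypotheses of Theorem A, there are a proper subvariety $Z\subset X$ and sections $t_1,\dots,t_l\in H^0(\tilde X,\rho^*L^{-1})$ such that, for every compact $S\subset X\setminus Z$,*
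$$\inf_{\rho^{-1}(S)}\ \max_j|t_j|>0 .$$

*Proof.* Put $M_m=\mathcal O_P(m)\otimes p^*L^{-1}$ and consider
$$0\to M_{m-1}\to M_m\to M_m|_H\to0 .$$
For large $m$, Serre's theorems show that $M_m|_H$ is globally generated and has vanishing $H^1$. The maps $H^1(P,M_{m-1})\to H^1(P,M_m)$ are then surjective. These spaces are finite dimensional, so the maps are eventually bijective. For such an $m$, every section of $M_m|_H$ extends to $P$. Hence the base locus $B$ of $M_m$ is disjoint from $H$. Set $Z=p(B)$.

The fibers of $B\to X$ are projective and miss a hyperplane, so they are finite. Suppose that $Z=X$. Over a dense Zariski open set, $B\to X$ is then a finite unramified covering, and the barycenters of its fibers form a holomorphic section of $\pi^{-1}(1)$. This section is bounded, because $B$ is a compact subset of $V_s$. By Riemann's extension theorem it extends to $X$. It splits (2.1), contrary to $s\ne0$. Thus $Z\ne X$.

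Regard a basis $T_1,\dots,T_l$ of $H^0(P,M_m)$ as fiberwise homogeneous polynomial maps $V_s\to L^{-1}$ of degree $m$. They have no common zero on the unit sphere bundle of $V_s|_S$, which is compact. So for some $c>0$,
$$\max_j|T_j(v)|\ge c\,|v|^m\qquad\text{for all }v\in V_s|_S .$$
Since $\rho^*s=0$, there is a holomorphic section $w$ of $\rho^*V_s$ with $\pi(w)=1$. This equation forces $|w|\ge1/\max_X|\pi|$ everywhere. Take $t_j=T_j(w)$. ∎

### 2.3 The convexity theorem

*Proof of Theorem A.* Take $Z$ and the $t_j$ from Proposition 2.3, and let $\{x_i\}$ be a sequence as in Definition 2.1. After passing to a subsequence, we can write $x_i=\gamma_iy_i$ with $\gamma_i\in\Gamma$, $y_i\to y$ and $\rho(y)\notin Z$. Then $\max_j|t_j(x_i)|\ge c>0$ for large $i$.

Choose $\sigma$ as in Lemma 2.2 for the point $y$, and let $\sigma_i$ be its translate by $\gamma_i$. Thus $|\sigma_i(x)|=|\sigma(\gamma_i^{-1}x)|$. Since $\{x_i\}$ is discrete, the $\gamma_i$ leave every finite subset of $\Gamma$. Hence $\sigma_i\to0$ uniformly on compact sets.

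Suppose that every holomorphic function is bounded on $\{x_i\}$. Apply the Banach–Steinhaus theorem to the evaluations at the $x_i$ on the Fréchet space $\mathcal O(\tilde X)$. It gives a compact set $Q$ and a constant $C$ such that $|f(x_i)|\le C\sup_Q|f|$ for all $f$ and all $i$. For the functions $f=t_j\sigma_i$ we obtain
$$c\,|\sigma(y_i)|\ \le\ \max_j|(t_j\sigma_i)(x_i)|\ \le\ C\max_j\sup_Q|t_j\sigma_i|\ \longrightarrow\ 0 .$$
This contradicts $\sigma(y)\ne0$. ∎

**Remark.** The proof also gives the particular subvariety used in [BO04], namely the image of the positive dimensional compact subvarieties of $P\setminus H$. Replace $M_m$, $L$ and $\sigma$ by the same sufficiently divisible power. Then $B$ is a stable base locus, so it has no isolated points [ELMNP09, Proposition 1.1]. Hence our $Z$ is contained in that image.

**Remark.** Theorem A is proved for manifolds in [BO04], although the introduction there says "variety". Our argument covers normal projective varieties. Proposition 2.3 holds for them, with any line bundle $L$ and the same proof. Take a projective resolution $\mu:Y\to X$. The proof of Lemma 2.2 applies to the covering $Y\times_X\tilde X$ of $Y$ and gives sections $\sigma$ of the pullback of a line bundle $L'$ on $Y$. Choose $L$ so ample that $\mu^*L\otimes L'^{-1}$ has a section $e\ne0$. By normality the products $e\sigma$ descend to sections of $\rho^*L$, and they vanish at infinity. It remains to add $\mu(\{e=0\})$ to $Z$.

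## 3. Pullbacks of vector bundles in the absence of holomorphic functions

In this section $\mathcal O(\tilde X)=\mathbb C$.

### 3.1 Background on stability and representations

For a subsheaf $\mathcal F$ of a bundle $E$ of rank $r$, put
$$\delta(\mathcal F)=r\det\mathcal F-(\operatorname{rk}\mathcal F)\det E\in\operatorname{Pic}X .$$
The bundle $E$ is *absolutely stable* if, whenever $0<\operatorname{rk}\mathcal F<r$, a positive multiple of $-\delta(\mathcal F)$ is the class of a nonzero effective divisor. Such a bundle is slope stable for every polarization. Therefore $H^0(X,\operatorname{End}E)=\mathbb C$, and the pullback of $E$ to a finite unramified cover is a direct sum of stable bundles of equal slope [HL97, Lemma 3.2.3].

We use two further published results.

**Linear representations.** Let $\Gamma_N$ be the intersection of the kernels of all representations $\Gamma\to GL_N(R)$, where $R$ runs over the finitely generated $\mathbb C$-algebras. Then $\tilde X/\Gamma_N$ is holomorphically convex [EKPR12, Theorem 1]. In our situation it has only constant functions, so it is compact. Thus $\Gamma_N$ *is a normal subgroup of finite index that acts trivially in every complex representation of dimension at most $N$.*

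**The instability flag.** Let $T$ be a finite dimensional rational representation of $GL_r(\mathbb C)$ on which the scalars act trivially. Given integers $w_1\ge\dots\ge w_r$ with sum zero, let $F^j\subset\mathbb C^r$ be spanned by the basis vectors with $w_i\ge j$. Let $P_w$ be the stabilizer of this flag, with the character
$$\chi_w(g)=\prod_j\det(g|_{F^j/F^{j+1}})^j .$$
Let $T^{\ge\mu}$ be the sum of the weight spaces of weight at least $\mu$ for $\operatorname{diag}(z^{w_i})$. It is preserved by $P_w$.

> Let $K\supset\mathbb C$ be a field and $0\ne v\in T\otimes K$. After a change of basis of $K^r$, there are $w$, $\mu$, an integer $e>0$ and a homogeneous polynomial $f$ of positive degree on $T^{\ge\mu}$ such that
> $$v\in T^{\ge\mu}\otimes K,\qquad f(v)\ne0,\qquad f(gu)=\chi_w(g)^ef(u)\quad(g\in P_w). \tag{3.1}$$

If $v$ is semistable, this is the definition of semistability, with $w=0$ and $\mu=0$. Otherwise $w$ is Kempf's optimal one-parameter subgroup, which is defined over $K$ [Ke78, Theorem 4.2], and $f$ is given by [RR84, Proposition 1.12]. We may take $f$ with complex coefficients, because the last condition in (3.1) is linear in $f$ and defined over $\mathbb C$.

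### 3.2 Endomorphisms on the universal cover

The use of instability to produce subsheaves, as in the next proof, is due to Bogomolov [Bo78].

**Lemma 3.1.** *If $E$ is absolutely stable, then $A=H^0(\tilde X,\operatorname{End}\rho^*E)$ is finite dimensional.*

*Proof.* Choose $a_1,\dots,a_q\in A$, with $q$ maximal, such that the section $a=a_1\wedge\dots\wedge a_q$ of $\rho^*\Lambda^q\operatorname{End}E$ is not identically zero. It suffices to show that $a$ has no zeros. Every element of $A$ is then a combination of the $a_i$ with holomorphic, hence constant, coefficients.

By maximality, the $\Gamma$-translates of $a$ are meromorphic multiples of $a$. The ratios of its coordinates in a rational frame of $E$ are therefore $\Gamma$-invariant, and so belong to $K=\mathbb C(X)$. Thus $a$ is a meromorphic multiple of the pullback of a rational section $v$ of $\Lambda^q\operatorname{End}E$.

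Apply (3.1) to $v$, with $T=\Lambda^q\operatorname{End}\mathbb C^r$. The flag defines saturated subsheaves $\mathcal F^j\subset E$, which are subbundles outside a subset of codimension at least two. Off that subset, $a$ lies by continuity in the subbundle associated with $T^{\ge\mu}$. By (3.1) and Hartogs' theorem, $f(a)$ is a nonzero holomorphic section of $\rho^*M$, where
$$M=e\sum_j j\det(\mathcal F^j/\mathcal F^{j+1}).$$
Summation by parts, together with $\sum w_i=0$, gives
$$rM=e\sum_{w_r<j\le w_1}\delta(\mathcal F^j).$$

If $w\ne0$, absolute stability shows that a power of $f(a)$ is a nonzero section of $\rho^*\mathcal O(-D)$, with $D$ effective and nonzero. Such a section is a nonconstant holomorphic function, which is impossible. Hence $w=0$. Then $f(a)$ is a nonzero constant and $f$ is an invariant homogeneous polynomial of positive degree, so $a$ has no zeros. ∎

### 3.3 The pullback theorem

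*Proof of Theorem B.* Let $q=\dim A$ and $\hat\Gamma=\Gamma_{q+1}$. Let $\hat p:\hat X=\tilde X/\hat\Gamma\to X$ be the corresponding finite Galois covering.

a) Suppose that an extension $0\to\operatorname{End}E\to W\to\mathcal O\to0$ splits on $\tilde X$. Then $H^0(\tilde X,\rho^*W)$ has dimension $q+1$, so $\Gamma$ acts on it through the finite group $\Gamma/\hat\Gamma$. Averaging a lift of the section $1$ gives a splitting on $X$.

b) If $\rho^*F\simeq\rho^*E$, then $\operatorname{Hom}(\rho^*E,\rho^*F)$ is a representation of $\Gamma$ of dimension $q$. So $\hat\Gamma$ acts trivially on it, and $\hat p^*F\simeq\hat p^*E$. The trace makes $F$ a direct summand of $\hat p_*\hat p^*F\simeq\hat p_*\hat p^*E$. By the Krull–Schmidt theorem [At56], this fixed bundle has only finitely many direct summands up to isomorphism.

c) Since $\hat\Gamma$ acts trivially on $A$, this is the endomorphism algebra of the polystable bundle $\hat p^*E$. Hence $A$ is a product of matrix algebras. As $A^\Gamma=\mathbb C$, the group $\Gamma$ permutes the factors transitively, so $A\simeq M_k(\mathbb C)^m$.

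A subgroup of index at most $m!$ preserves every factor, and acts on each through a finite subgroup of $PGL_k(\mathbb C)$. Apply Jordan's theorem to the pre-images of these groups in $SL_k(\mathbb C)$. Finite abelian groups are diagonalizable, so we obtain rank one idempotents $e_1,\dots,e_m$, one in each factor, whose common stabilizer $\Gamma'\supset\hat\Gamma$ has index at most $m!\,J(k)^m$.

The bundles $\tilde E_i=e_i\rho^*E$ descend to bundles $E'_i$ on $X'=\tilde X/\Gamma'$. The matrix units of $A$ give
$$\rho^*E\simeq\bigoplus_i\tilde E_i^{\oplus k},\qquad \operatorname{Hom}(\tilde E_i,\tilde E_j)=e_jAe_i=\begin{cases}\mathbb C,&i=j,\\0,&i\ne j.\end{cases} \tag{3.2}$$
In particular $k\mid r$ and $mk\le r$.

Suppose that $\rho^*F\simeq\rho^*E$. Then $\tau_i=\operatorname{Hom}(\tilde E_i,\rho^*F)$ is a $k$-dimensional representation of $\Gamma'$. It is a summand of $\operatorname{Hom}(\rho^*E,\rho^*F)$, so it is trivial on $\hat\Gamma$ and has finite image. The evaluation map $\bigoplus_i\tilde E_i\otimes\tau_i\to\rho^*F$ is $\Gamma'$-equivariant, and it is an isomorphism by (3.2). It descends to the required isomorphism on $X'$. The converse follows by pulling back to $\tilde X$ and using (3.2). ∎

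**Example.** We show that the degree in c) cannot be bounded by $r!$, using the Godeaux–Serre construction. Let $G\subset SL_2(\mathbb C)$ be the binary icosahedral group. The quotient $G/\{\pm1\}=A_5$ acts on $\mathbb P((\mathbb C^2)^{\oplus3})=\mathbb P^5$, freely outside finitely many planes. Three general invariant forms of sufficiently divisible degree cut out a smooth surface $Y$ missing these planes. By the Lefschetz theorem, $Y$ is the universal cover of $X=Y/A_5$, and clearly $\mathcal O(Y)=\mathbb C$.

The element $-1\in G$ acts on $\mathcal O_Y(1)$ by $-1$. Since $G$ has no nontrivial characters, this linearization is unique, so $\mathcal O_Y(1)$ does not descend to $X$. On the other hand, $\mathcal O_Y(1)\otimes\mathbb C^2$ descends to a bundle $E$ of rank $2$.

This bundle is absolutely stable. Indeed, a nonzero map from a line bundle $M$ to $E$ gives an invariant section $u\ne0$ of $\rho^*M^{-1}(1)\otimes\mathbb C^2$. Since $G$ is finite and contains $-1$, some invariant binary form $f$ of even degree $2e>0$ has $f(u)\not\equiv0$. Then $f(u)$ descends to a section of $-e\,\delta(M)$. If it had no zeros, $\rho^*M^{-1}(1)$ would be a torsion line bundle with a nonzero section. It would then be trivial, and $\mathcal O_Y(1)$ would descend.

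Now $A_5$ has no subgroup of index $2$, so a connected covering of $X$ of degree at most $2!$ is trivial. For that covering, c) with $F=E$ would give a bundle $E'_1$ on $X$ whose pullback is a simple direct summand of $\mathcal O_Y(1)^{\oplus2}$. Such a summand is $\mathcal O_Y(1)$, a contradiction.
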